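\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rhotf}{\rho_{\scriptscriptstyle TF}}
\newcommand{\Otf}{\Omega_{\scriptscriptstyle TF}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\e}{\mathbf{e}}

\title{Vortex collisions for the two dimensional non homogeneous\\ Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the Jerrard-Smets law for vortices in a convex trap beyond collisions. For well prepared data, it persists on any bounded time interval outside a set of initial positions whose measure is a power of $\eps$. It does not persist in general: a colliding pair can reappear instantly at any point of its level curve. For a pair in a radial trap we find the exact exponent at which crossing gives way to a jump to the antipodal point.
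\end{abstract}

\section{Introduction}

This paper studies the collision of two vortices of opposite signs for the equation
\begin{equation}\tag{GP}\label{GP}
i\partial_t u-\Delta u+\frac1{\eps^2}\big(V(x)+|u|^2\big)u=0\qquad\text{in }\R^2 .
\end{equation}
We assume that $V$ is smooth and uniformly convex, that its derivatives of order two and more are bounded, and that $\min V=V(0)=0$. Harmonic traps, isotropic or not, are examples. Fix $m>0$ and let $\eta>0$ be the ground state of mass $\int\eta^2=m$. It solves $\eps^2\Delta\eta=(V+\eta^2-\lambda_\eps)\eta$, and $\rho:=\eta^2$ converges to the Thomas-Fermi profile $\rhotf=(\lambda_0-V)^+$ of mass $m$. We set
\[
\Otf=\{\rhotf>0\},\qquad L=|\log\eps|,\qquad (z,z')={\rm Re}(z\bar z'),\qquad j(u)=(iu,\nabla u).
\]

Given distinct points $b_1^0,\dots,b_l^0\in\Otf$ and degrees $d_i=\pm1$, let $b_i$ solve
\begin{equation}\label{limit}
\frac{db_i}{dt}=d_i\nabla^\perp\log\rhotf(b_i),\qquad b_i(0)=b_i^0 ,
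\end{equation}
where $x^\perp=(-x_2,x_1)$. For solutions $u_\eps$ of \eqref{GP}, consider the property
\begin{equation}\label{conv}
{\rm curl}\,\frac{j(u_\eps(\cdot,t/L))}{\rhotf}\longrightarrow2\pi\sum_{i=1}^ld_i\delta_{b_i(t)}\qquad\text{in }W^{-1,1}_{\rm loc}(\Otf).
\end{equation}
Jerrard and Smets \cite[Theorem 1]{JS} take data of mass $m$ which satisfy \eqref{conv} at $t=0$, and whose energy exceeds that of $\eta$ by at most $\pi L\sum\rhotf(b_i^0)+o(L)$. They prove, for any smooth confining $V$, that \eqref{conv} holds until two of the points $b_i(t)$ meet.

Two opposite vortices on the same level curve meet twice per revolution. Equation \eqref{limit} does not notice these collisions, so one may guess that \eqref{conv} holds for all times. We prove that the guess is right for most initial positions and wrong in general, and we describe what happens instead.

We first specify the data. Fix a superlevel set $\Omega_0\subset\subset\Otf$ of $\rhotf$ containing the $b_i^0$. Fix a cut-off $\chi_0$, which is a function of $V$, equals one near $\overline{\Omega}_0$, and has convex support $K_0\subset\Otf$. Let $G$ be the decaying solution of $\dv_x(\rho^{-1}\nabla_xG(x,y))=2\pi\delta_y$, and let $f$ be the profile of the Ginzburg-Landau vortex of degree one. For distinct points $a=(a_1,\dots,a_l)$ in $\Omega_0$, put $\eps_i=\eps/\eta(a_i)$ and $U_a=F_ae^{i\Theta_a}$, where
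\[
\nabla\Theta_a=A_a:=\sum_id_i\,\rho^{-1}\nabla^\perp G(\cdot,a_i),\qquad
F_a=1-\chi_0\Big(1-\prod_if\Big(\frac{|x-a_i|}{\eps_i}\Big)\Big).
\]
For $0<\gamma<1$, we call data $u_\eps^0=\eta v^0$ of mass $m$ \emph{$\gamma$-prepared at $a$} if $\|\Delta u^0_\eps\|_{2}+\|Vu_\eps^0\|_{2}\le\eps^{-C}$ for some fixed $C$, and
\[
\|\eta\nabla(v^0-U_a)\|_{2}+\|\eta(v^0-U_a)\|_{2}+\eps^{-1}\|\rho(|v^0|^2-F_a^2)\|_{2}\le\eps^\gamma .
\]
If $a=a^\eps\to b^0$, such data satisfy the hypotheses of \cite{JS}. The \emph{standard data} $c_\eps\eta U_{a^\eps}$, where $c_\eps=1+O(\eps^2L)$ normalizes the mass, are $\gamma$-prepared for every $\gamma<1$.

Fix $T>0$ and let $N\ge1$ be the number of collisions of \eqref{limit} in $[0,T]$. Each involves exactly two vortices, of opposite degrees. From the point $x$ of a collision, follow the ascending gradient line of $\rhotf$. Let $x^*$ be the first point of that line which is either the origin or the position, at that time, of a third vortex. Define
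\[
\alpha_*=\min_{\rm collisions}\Big(1-\frac{\rhotf(x)}{\rhotf(x^*)}\Big)\in(0,1).
\]

\begin{thm}\label{thm1}
Let $0<\alpha<\min(\alpha_*,\gamma/N)$. There are sets $\mathcal B_\eps\subset\R^{2l}$ of measure at most $C\eps^\alpha$ with the following property. If $a^\eps\to b^0$, $a^\eps\notin\mathcal B_\eps$, and $u^0_\eps$ is $\gamma$-prepared at $a^\eps$, then \eqref{conv} holds for every $t\in[0,T]$.
\end{thm}

The next result has no exceptional set. Suppose that the only collision in $[0,T]$ is between $b_1$ and $b_2$, at a time $t_*<T$ and a point $x_-$. Suppose also that the other vortices lie strictly outside the level curve $\Gamma$ of $x_-$. Then $\alpha_*=V(x_-)/\lambda_0$. For $x_+\in\Gamma$, we say that \emph{the pair restarts at $x_+$} if \eqref{conv} holds on $[0,T]$ once $b_1,b_2$ are replaced, for $t>t_*$, by the solutions of \eqref{limit} which equal $x_+$ at time $t_*$.

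\begin{thm}\label{thm2}
In this situation, let $a^\eps\to b^0$ and let $u_\eps^0$ be $\gamma$-prepared at $a^\eps$, with $\gamma>\alpha_*$.
\begin{itemize}
\item[(i)] Every sequence $\eps\to0$ has a subsequence along which the pair restarts at some $x_+\in\Gamma$.
\item[(ii)] Every $x_+\in\Gamma$ is obtained from standard data, for a suitable choice of $a^\eps\to b^0$.
\item[(iii)] Let $V$ be radial, $l=2$, and $h_\eps=\big||a_1^\eps|-|a_2^\eps|\big|$. If $h_\eps\ge\eps^\alpha$ for some $\alpha<\alpha_*$, the pair restarts at $x_-$. If $h_\eps\le\eps^\alpha$ for some $\alpha>\alpha_*$, it restarts at $-x_-$.
\end{itemize}
\end{thm}

\begin{rem}
$i)$ By (ii), the theorem of \cite{JS} is false after the first collision, and its hypotheses do not determine the continuation. By (i), a prepared pair does not annihilate in this collision.

$ii)$ By (iii), the exponent $\alpha_*$ in Theorem \ref{thm1} cannot be improved. For $V=|x|^2$, a condensate of radius $R$ and vortices on the circle of radius $r$, the threshold is $h_\eps=\eps^{r^2/R^2}$. Standard data are covered for every $0<r<R$.

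$iii)$ We ask more of $V$ and of the data than \cite{JS} does. Each collision also uses up part of the exponent $\gamma$. We do not know whether the condition $N\alpha<\gamma$ can be removed, or whether (i) extends to arbitrarily many collisions.
\end{rem}

In a homogeneous background the motion law is due to Colliander and Jerrard \cite{CJ} and Lin and Xin \cite{LX}. Quantitative versions are in \cite{JSp}, and precise asymptotics in \cite{dPJM}. Kurzke, Marzuola and Spirn \cite{KMS} treat backgrounds of the form $1+O(1/L)$, Duerinckx and Serfaty \cite{DS} treat mean-field limits, and \cite{DVS,HLM} concern the lake equations. To our knowledge, no earlier theorem follows \eqref{GP} through a collision of \eqref{limit}. The mechanism behind Theorem \ref{thm2} is known in physics. Dipoles which cross the centre of a trap and return along its edge were computed in \cite{LHK} and observed in \cite{Neely}, and the analogy between small dipoles and light rays is developed in \cite{SM,CYAB}.

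\subsection{Perturbation equation and Theorem \ref{thm3}}

As in \cite{JS}, we divide by the ground state. Write $u(x,\tau/2)=e^{i\lambda_\eps\tau/2\eps^2}\eta(x)v(x,\tau)$, so that the time in \eqref{conv} is $t=L\tau/2$. Dots denote derivatives in $\tau$. With $n=|v|^2-1$ and $\Delta_\rho=\rho^{-1}\dv(\rho\nabla\,\cdot)$, we have
\begin{equation}\label{eqv}
2i\dot v=\Delta_\rho v-\eps^{-2}\rho nv,\qquad \rho\dot n=\dv(\rho j(v)),\qquad\int\rho n=0 .
\end{equation}
The energy $E(v)=\int e(v)$, where $e(v)=\frac\rho2|\nabla v|^2+\frac{\rho^2n^2}{4\eps^2}$, is conserved. We compare $v$ with the \emph{reduced system}
\begin{equation}\label{red}
\dot a_i=W_i(a):=\frac{d_i}{2\pi\rho(a_i)}\nabla_{a_i}^\perp H(a),\qquad H(a):=E(U_a).
\end{equation}

Fix $r_0>0$. A configuration $a\in\Omega_0^l$ is \emph{admissible} if each $a_i$ has at most one other point $a_j$ within distance $r_0$, and if $d_j=-d_i$ in that case. We then call $\{i,j\}$ a \emph{close pair}. Put $\ell_i=\min(\frac12,\min_{j\ne i}|a_i-a_j|)$ and $\ell=\min_i\ell_i$. Along a solution $\bar a$ of \eqref{red}, define
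\[
\cL(\tau)=\int_0^\tau\Big(L+\frac1\ell\Big),\qquad
\cV(\tau)=\sum_{i<j}\int_0^\tau\Big(\frac d{d\tau}\log|\bar a_i-\bar a_j|\Big)^- .
\]
Thus $\cL$ bounds the distance travelled, and $\cV$ is the total logarithmic contraction.

\begin{thm}\label{thm3}
Fix $0<\alpha<\gamma<1$ and $r_0,M>0$. Let $\bar a$ be an admissible solution of \eqref{red} on $[0,\tau_\eps]$, with $\ell(\bar a(0))\ge r_0$, $\cL(\tau_\eps)\le M$ and $\cV(\tau_\eps)\le\alpha L$. If $u_\eps^0$ is $\gamma$-prepared at $\bar a(0)$, then for every compact $K\subset\Otf$,
\[
\sup_{0\le\tau\le\tau_\eps}\|j(v(\tau))-A_{\bar a(\tau)}\|_{L^1(K)}\le\eps^{\gamma-\alpha-o(1)} .
\]
\end{thm}

\subsection{Elements in the proofs}

A small dipole of size $\ell$ located at $c$ has speed $1/\ell$ and energy $2\pi\rho(c)\log(\ell/\eps)$. It shrinks as it climbs towards higher density, and it can reach the origin only if $\ell$ gets down to about $\eps^{V(x_-)/\lambda_0}$. On the time scale of \eqref{limit} this excursion is instantaneous. If it stops short of the origin, the dipole comes back along the gradient line by which it went up.

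The difficulty is to follow the solution during the excursion. The natural Gronwall estimate for the excess energy $\Sigma=E(v)-H(a)$ loses a factor $\ell^{-C}$, while $U_a$ itself is only accurate to order $(\eps/\ell)^2$. To reach all the sizes that occur, we need $C=2$ while the dipole contracts and $C=0$ while it expands. The first is obtained with a test field of nearly optimal strain, which is conformal at the vortices. The second comes from a virial correction which turns this strain into a dilation.

Several ingredients are borrowed. The use of the continuity equation to remove the terms linear in the perturbation comes from \cite{JS}, and we implement it by a correction of the energy as in \cite{Se,DS}. Near the cores we use the coercivity theorem of Gravejat, Pacherie and Smets \cite{GPS}. The region of low density is handled by the device of \cite{AJR}.

\section{Some useful lemmas}\label{sec2}

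We write $x\lesssim y$ for $x\le Cy$, and $x\preceq y$ for $x\le L^Cy$. A small number $\delta>0$ will be fixed in Section \ref{sec5}. Constants called $c_0,C_0$ do not depend on it, while the others may. The parameter $\eps$ is taken small last. All configurations are admissible, up to a harmless change of $r_0$ and $\Omega_0$, and satisfy
\[
\mu:=\eps/\ell\le\eps^{c}\quad\text{for some fixed }c>0 .
\]
We put $r(x)=\min(\frac12,\min_i|x-a_i|)$ and, for $\beta\in(\R^2)^l$,
\[
\|\beta\|=|\beta|+\sum_{i<j}\frac{|\beta_i-\beta_j|}{|a_i-a_j|}\lesssim\frac{|\beta|}{\ell}.
\]
We denote by $\partial_\beta$ the derivative with respect to $a$ in the direction $\beta$. Let $A(x,y)=\rho(x)^{-1}\nabla_x^\perp G(x,y)=\nabla_x\Theta(x,y)$, where $\Theta$ vanishes at a fixed point of $\Otf\setminus K_0$. Then $A_a=\sum A_i$, with $A_i=d_iA(\cdot,a_i)$. The next lemma is proved in Section \ref{sec6}.

\begin{lem}\label{lemG}
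(a) For every $k$, $\rho\to\rhotf$ in $C^k_{\rm loc}(\Otf)$. For a fixed $R_1$, $\int_{|x|>R_1}\rho\lesssim\eps^2$.

(b) $G$ is symmetric. For every $k$ and every compact $K\subset\Otf$, we can write $G=G_1\log|x-y|+G_2$ on $K\times\Omega_0$, with $G_1,G_2$ bounded in $C^k$ and $G_1=\eta(x)\eta(y)+O(|x-y|^2)$.

(c) For $x\notin K_0$ and $y\in\Omega_0$, the functions $A$, $\nabla_y\Theta$ and their derivatives in $y$ are uniformly bounded. There is a compact set $K_\delta$, with $K_0\subset K_\delta\subset\Otf$, outside which $|G|+|\nabla_yG|\le C_0\delta\rho(x)$.

(d) For prepared data, $\|v(\tau)\|_{H^2(K)}\le\eps^{-C}$ for $0\le\tau\le1$ and compact $K\subset\Otf$.
\end{lem}

By (b),
\begin{equation}\label{Aexp}
A(y+z,y)=\frac{z^\perp}{|z|^2}+\tilde A(z,y),\qquad|\nabla_z^k\nabla_y^{k'}\tilde A|\lesssim|z|^{-k}(1+|\log|z||).
\end{equation}
Recall that $f''+f'/s-f/s^2+(1-f^2)f=0$, that $f(s)/s$ is smooth and positive, and that $|(s\partial_s)^k(1-f)|\lesssim(1+s)^{-2}$. We drop the index $a$ and set $\cR=|A|^2-\Delta_\rho F/F+\eps^{-2}\rho(F^2-1)$. Then
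\begin{equation}\label{Rest}
|\cR|\lesssim\frac{|\log r|}{r\ell},\qquad\|A_i\cdot\nabla F^2\|_1\preceq\mu .
\end{equation}
Indeed, for $r\ge\ell/2$ each term of $\cR$ is $O(r^{-2})$. For $r<\ell/2$ the leading terms cancel by the equation for $f$, and $|A|^2=r^{-2}+O(r^{-1}(\ell^{-1}+|\log r|))$. The second bound holds because the singular part of $A_i$ is tangent to the circles centred at $a_i$.

For a vector field $X$, let $S(X)$ be the symmetric part of $\nabla X$, and $S^\circ(X)$ the traceless part of $S(X)$. For a close pair, put
\[
c=\frac{a_i+a_j}2,\quad\nu=\frac{a_i-a_j}{|a_i-a_j|},\quad\Lambda_{ij}=\frac{(\beta_i-\beta_j)\cdot\nu}{|a_i-a_j|},\quad M_{ij}=\nu\otimes\nu-\nu^\perp\otimes\nu^\perp .
\]

\begin{lem}\label{lemX}
There is a field $X=X[\beta;a]$, linear in $\beta$, smooth in $(x,a)$ and supported in $K_0$, such that
\begin{gather*}
\dv(\rho X)=0,\qquad X(a_i)=\beta_i,\qquad S^\circ(X)(a_i)=0,\\
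|X|\lesssim|\beta|,\qquad|\nabla_{x,a}^kX|\lesssim\|\beta\|\ell^{1-k}\quad(k\ge1),
\end{gather*}
and, summing over close pairs,
\begin{equation}\label{strain}
\Big|S^\circ(X)-\sum\Lambda_{ij}\chi_{ij}M_{ij}\Big|\le C_0\delta\|\beta\|+C|\beta| .
\end{equation}
The functions $\chi_{ij}$ take values in $[0,1]$ and have disjoint supports, on which $r\asymp|a_i-a_j|$. They satisfy $|\nabla\chi_{ij}|\le C_0\delta/r$ and $|\nabla^k_{x,a}\chi_{ij}|\lesssim r^{-k}$.
\end{lem}

\begin{proof}
Take a logarithmic cut-off $\chi_\infty$ of compact support, equal to one on $B(0,3)$, with $|\nabla^k\chi_\infty|\le\delta|y|^{-k}$ for $k=1,2$. Take similar cut-offs $\chi_\pm$, supported in $B(\pm e_1,\frac12)$ and equal to one near $\pm e_1$, with $|\nabla^k\chi_\pm|\le\delta|y\mp e_1|^{-k}$. Set $\chi=\chi_\infty-\chi_+-\chi_-$ and
\[
\varphi_1=-\chi_\infty y_1y_2+\chi_+(y_1-1)y_2+\chi_-(y_1+1)y_2,\qquad\varphi_2=\tfrac12\chi_\infty|y|^2 .
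\]
Near $\pm e_1$ we have $\nabla^\perp\varphi_1=\pm e_1$ and $\nabla^\perp\varphi_2=y^\perp$. Up to errors bounded by $C_0\delta$, $S^\circ(\nabla^\perp\varphi_1)=\chi\,{\rm diag}(1,-1)$ and $S^\circ(\nabla^\perp\varphi_2)=0$.

For a close pair, let $h=|a_i-a_j|/2$, and let $y$ be the coordinates of $(x-c)/h$ in the frame $(\nu,\nu^\perp)$. Write $\beta_i-\beta_j=2h(\Lambda_{ij}\nu+\Lambda'\nu^\perp)$ and consider
\[
\varsigma(h)\,\rho(c)\Big[-\tfrac12(\beta_i+\beta_j)^\perp\cdot(x-c)\,\chi_1(x-c)+h^2\big(\Lambda_{ij}\varphi_1(y)+\Lambda'\varphi_2(y)\big)\Big].
\]
Here $\chi_1$ is a fixed cut-off near $0$ of small support. The cut-off $\varsigma$ equals one near $0$, and vanishes unless the last two terms are supported where $\chi_1(x-c)=1$. Let $\varphi^0$ be the sum of these functions over close pairs, and $X^0=\rho^{-1}\nabla^\perp\varphi^0$. This field satisfies \eqref{strain} with $\chi_{ij}=\varsigma(h)\chi(y)$, and
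\[
|X^0(a_i)-\beta_i|\lesssim\ell_i|\beta|,\qquad|S^\circ(X^0)(a_i)|\lesssim|\beta| .
\]
To remove these defects, add to $\varphi^0$ a harmonic polynomial of degree two in $x-a_i$, without constant term, cut off at a radius comparable to $\ell_i$ and smooth in $a$. Its linear and quadratic coefficients are $O(\ell_i|\beta|)$ and $O(|\beta|)$, so $\nabla X$ changes by $O(|\beta|)$. The derivative bounds follow by scaling.
\end{proof}

\begin{lem}\label{lemq}
The function $q=q[\beta;a]:=\partial_\beta\Theta_a+X\cdot A_a$ satisfies
\[
|q|\lesssim\frac{|\beta|}{r+\ell},\qquad|\nabla q|+|\nabla_aq|\lesssim\frac{\|\beta\||\log r|}{r+\ell},\qquad|\nabla_a\nabla q|\lesssim\frac{\|\beta\||\log r|}{r\ell}.
\]
Moreover, $|(\partial_\beta+X\cdot\nabla)\log F|\lesssim\|\beta\|\eps^2/(\ell(r+\eps))$.
\end{lem}

\begin{proof}
Outside $K_0$ we use Lemma \ref{lemG}(c). Inside, we write
\[
q=\sum_id_i\big[\beta_i\cdot(\nabla_x+\nabla_y)\Theta(x,a_i)+(X-\beta_i)\cdot A(x,a_i)\big].
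\]
By \eqref{Aexp}, all terms obey the bounds, except possibly $(X-\beta_i)\cdot z^\perp/|z|^2$, where $z=x-a_i$. For $|z|\ge\ell$, this term is handled by $|X-\beta_i|\lesssim\min(|\beta|,\|\beta\||z|)$. For $|z|\le\ell$, Taylor's formula gives $X-\beta_i=\nabla X(a_i)z+O(\|\beta\||z|^2/\ell)$, with the corresponding bounds on derivatives. The matrix $\nabla X(a_i)$ is conformal, so its contribution does not depend on $x$. This gives the bounds on $q$.

Next, $\dv X=-X\cdot\nabla\log\rho$, so $S(X)(a_i)=-\frac12\beta_i\cdot\nabla\log\rho(a_i)\,{\rm Id}$. Therefore
\[
(\partial_\beta+X\cdot\nabla)\log\frac{|z|}{\eps_i}=\frac{(X-\beta_i)\cdot z}{|z|^2}+\tfrac12\beta_i\cdot\nabla\log\rho(a_i)=O\Big(\frac{\|\beta\||z|}\ell\Big).
\]
The last claim follows, since $sf'/f\lesssim(1+s)^{-2}$.
\end{proof}

\begin{lem}\label{lemH}
We have $H=\pi L\sum\rho(a_i)+O(1+|\log\ell|)$, and
\begin{gather}
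|dH\beta|\lesssim\|\beta\|+L|\beta|,\qquad|d^2H(\beta,\beta')|\lesssim\|\beta\|\|\beta'\|+L|\beta||\beta'|,\label{dH}\\
W_i=\tfrac L2d_i\nabla^\perp\log\rho(a_i)+O(1/\ell_i),\qquad\|W\|\le C_0L/\ell .\label{W1}
\end{gather}
For a close pair with $d_i=1$, and $p=(a_i-a_j)^\perp$,
\begin{equation}\label{W2}
\begin{gathered}
W_i,\,W_j=\frac p{|p|^2}+O\Big(L+\frac{\mu^{1/7}}{|p|}\Big),\\
(W_i-W_j)^\perp=-\log\frac{|p|}\eps\,\nabla\log\rho(c)+O(1+L|p|).
\end{gathered}
\end{equation}
Finally, with $\{i,j\}$ again a close pair,
\begin{equation}\label{W3}
|\partial_\beta W|\lesssim\|\beta\|/\ell+L|\beta|,\qquad|\partial_\beta(W_i-W_j)|\lesssim\|\beta\|+L|\beta| .
\end{equation}
\end{lem}

\begin{proof}
Let $r_1=\sqrt{\eps\ell}$. Up to $O(L^C\mu^{1/2})$, the energy of $U_a$ in $B(a_i,r_1)$ is $\rho(a_i)(\pi\log(r_1/\eps_i)+{\rm const})$. Up to the same error, the energy outside these discs is $\frac12\int\rho|A|^2$, which by Green's formula equals
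\[
-\pi\sum_i\big(\rho(a_i)\log r_1+G_2(a_i,a_i)\big)-\pi\sum_{i\ne j}d_id_jG(a_i,a_j).
\]
Hence $H=H_0+H_1$, where $|H_1|\preceq\mu^{1/2}$ and, with $h_0$ bounded in $C^3$,
\[
H_0=\sum_i\big(\pi L\rho(a_i)+h_0(a_i)\big)-\pi\sum_{i\ne j}d_id_jG(a_i,a_j).
\]

To differentiate $H(a+s\beta)$ at $s=0$, change variables by $x\mapsto x+sX(x)$. Then $x-a_i$ becomes $x-a_i+s(X-\beta_i)$, and $|X-\beta_i|\lesssim\|\beta\||x-a_i|$. By \eqref{Aexp} and the bounds on $f$, the $k$-th derivative of the integrand is $O(\|\beta\|^k\rho\,(r+\eps)^{-2})$. So the third derivative of $H$ along $\beta$ is $\preceq\|\beta\|^3$, and the same is true for $H_0$. Interpolating on $|s|\le c_0/\|\beta\|$, we find that the first two derivatives of $H_1$ along $\beta$ are $\preceq\mu^{1/6}\|\beta\|$ and $\preceq\mu^{1/6}\|\beta\|^2$.

Now \eqref{dH}, the expansion in \eqref{W1} and the first line of \eqref{W2} follow by differentiating $H_0$. For the differences we use
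\[
W_i-W_j=\frac{(\nabla_{a_i}+\nabla_{a_j})^\perp H}{2\pi\rho(a_i)}+\Big(\frac{\rho(a_j)}{\rho(a_i)}-1\Big)W_j .
\]
A common translation $\beta'$ of $a_i$ and $a_j$ satisfies $\|\beta'\|\lesssim|\beta'|$ and leaves $|p|$ unchanged. This gives the second line of \eqref{W2}, hence the bound on $\|W\|$. Estimate \eqref{W3} follows from the same formula and \eqref{dH}, because $|\partial_\beta(\rho(a_j)/\rho(a_i))|\lesssim\min(|\beta|,\ell_i\|\beta\|)$.
\end{proof}

\section{Relating excess energy and distance to the reference field}\label{sec3}

In this section and the next, $v$ is any function with $\int\rho n=0$ which satisfies the bound of Lemma \ref{lemG}(d). For a configuration $\xi$, we write $U,F,A,r$ for the objects attached to $\xi$, and $j=j(v)$. We set
\begin{gather*}
w=\frac vU,\qquad\sigma=|v|^2-F^2,\qquad e_2=\frac\rho2F^2|\nabla w|^2\mathbf 1_{r>\eps}+\frac{\rho^2\sigma^2}{4\eps^2},\qquad Q=\int e_2,\\
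D=D(v,\xi)=\sqrt Q+\min_{\vartheta\in\R}\|e^{-i\vartheta}v-U\|_{H^1(K_0)}+\mu .
\end{gather*}
We assume that $D\le\eps^c$ for some fixed $c>0$, and we absorb the optimal phase in $v$. The embedding of $H^1$ in $L^p$, with $p=L$, gives
\begin{equation}\label{hardy}
\|z/(r+\eps)\|_{L^2(K_0)}\preceq\|z\|_{H^1(K_0)} .
\end{equation}
Since $\|\nabla_aU\|_{H^1(K_0)}\lesssim1/\eps$ and $\|\nabla_aF^2\|_2\lesssim1$, it follows that
\begin{equation}\label{shift}
D(v,\xi')\preceq D(v,\xi)+|\xi-\xi'|/\eps\qquad\text{if }|\xi-\xi'|\le\eps .
\end{equation}
For $\sqrt L\le R\le L$, let $B_i=B(\xi_i,R\eps_i)$ and $\cO=\R^2\setminus\bigcup B_i$.

\begin{lem}\label{lemI}
On each compact $K\subset\Otf$ we have $\|v-U\|_{H^1}+\|v-U\|_\infty\preceq D$. Also $\|\rho\sigma\|_{L^1\cap L^2(\R^2)}\preceq\eps D$, and the following estimates hold.
\begin{itemize}
\item[(a)] If $|g|\le|\log r|/(r+\ell)$, then $|\int\rho ng|\preceq\eps D$.
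\item[(b)] $|\int\rho\nabla g\cdot j|\preceq D\,(\|g\|_{H^1(K_0)}+\|\nabla g\|_{L^\infty(K_0^c)})$.
\item[(c)] If $\rho Z=\nabla^\perp\varphi$, $|Z|\le M_1|\log r|$, and $|\varphi|\le M_2\rho$ outside $K_\delta$, with $M_2\lesssim M_1$, then $|\int\rho Z\cdot(j-F^2A)|\le L^CM_1\eps D+2M_2Q$.
\item[(d)] If $\dv(\rho Z)=0$ and $Z$ is supported in $K_0$, then $|\int\rho Z\cdot(j-A)|\preceq\eps D\,(\|Z\|_\infty+\ell\|\nabla Z\|_\infty)$.
\item[(e)] $|\int_\cO\rho F^2A_i\cdot j(w)|\le C_0\delta Q+L^C\mu D$.
\end{itemize}
\end{lem}

\begin{proof}
The $H^1$ bound follows from Poincar\'e's inequality for $w$. The $L^\infty$ bound then follows from the inequality of Brezis and Gallouet \cite{BG},
\[
\|z\|_\infty\lesssim\|z\|_{H^1}\log^{1/2}(2+\|z\|_{H^2}/\|z\|_{H^1}).
\]
We have $\int\rho\sigma=\int\rho(1-F^2)\preceq\eps^2$ and $\rho\sigma\ge-\rho$. Hence $\|\rho\sigma\|_1\preceq\|\rho\sigma\|_2+\eps^2$, by Lemma \ref{lemG}(a). As $n=\sigma+F^2-1$, this also proves (a).

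On $K\cap\{r>\eps\}$ we can write $w=|w|e^{i\phi}$ with $|\phi|\preceq D$. Cut $\phi$ off in $\{\eps<r<2\eps\}$ and extend it by zero. Then, on $K$,
\begin{equation}\label{jdec}
j=F^2A+\nabla\phi+\mathbf r,\qquad\|\nabla\phi\|_2+\|\mathbf r\|_2+\eps^{-1}\|\mathbf r\log r\|_1\preceq D .
\end{equation}
Indeed, $\mathbf r=\sigma A+n\nabla\phi$ for $r>2\eps$, and $\|n\|_{L^2(K)}\preceq\eps$. On $\{r\le2\eps\}$ we use the bounds on $v-U$ and Cauchy-Schwarz. Outside $K_0$ we have $j-A=j(w)+\sigma A$, so that $\|\rho(j-A)\|_{L^1(K_0^c)}\preceq D$. Finally, $\int\rho F^2A\cdot\nabla g=-\int\rho gA\cdot\nabla F^2$ is $\preceq\mu\|g\|_{H^1(K_0)}$, by \eqref{Rest} and the embedding used for \eqref{hardy}. This proves (b).

For (c), take $\chi\in C_c^\infty(\Otf)$ equal to one on $K_\delta$, with values in $[0,1]$, and split $\varphi=\chi\varphi+(1-\chi)\varphi$. In the first part $\nabla\phi$ drops out, and we use \eqref{jdec}. In the second part the term $\sigma A$ is $\preceq M_1\eps D$, and
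\begin{equation}\label{outer}
\Big|\int\nabla^\perp((1-\chi)\varphi)\cdot j(w)\Big|=2\Big|\int(1-\chi)\varphi\det\nabla w\Big|\le2M_2Q .
\end{equation}

For (d), it remains by (c) to estimate $\int\rho Z\cdot(1-F^2)A$. In $B(\xi_i,\ell/2)$, with $z=x-\xi_i$, replace $\rho Z$ by its value at $\xi_i$, $A$ by $d_iz^\perp/|z|^2$, and $F$ by $f(|z|/\eps_i)$. The new integrand is odd. The errors, and the integral outside these discs, are $\preceq\eps\mu(\|Z\|_\infty+\ell\|\nabla Z\|_\infty)$.

For (e), split $\varphi=d_iG(\cdot,\xi_i)$ in the same way. By \eqref{outer}, the outer part is at most $C_0\delta Q$. The inner part is $\int_\cO\nabla^\perp(\chi\varphi)\cdot(F^2+\sigma)\nabla\phi$. The term with $\sigma$ is $O(Q/R)$. We integrate the other term by parts, and use $|\phi|\preceq D$, \eqref{Rest}, and the fact that the normal component of $A_i$ on each $\partial B_k$ is $\preceq1/\ell$.
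\end{proof}

We now recall the coercivity estimate of \cite[Section 2.3]{GPS}. Let $\Phi=f(|y|)e^{\pm i\arg y}$, let $e_{GL}(\Psi)=\frac12|\nabla\Psi|^2+\frac14(1-|\Psi|^2)^2$, and set
\[
\|z\|_*^2=\int|\nabla(z\bar\Phi)|^2+(1-f^2)|\nabla z|^2,\qquad\mathcal E(\Psi)=\lim_{s\to\infty}\int_{B(0,s)}\big(e_{GL}(\Psi)-e_{GL}(\Phi)\big).
\]
Fix a smooth radial non-increasing cut-off $\chi$, equal to one on $B(0,1)$ and supported in $B(0,2)$. If $\Psi=\Phi+z$ satisfies
\begin{equation}\label{orth}
\int\chi\,(z,\partial_1\Phi)=\int\chi\,(z,\partial_2\Phi)=\int\chi\,(z,i\Phi)=0,
\end{equation}
then
\begin{equation}\label{GPS}
\mathcal E(\Psi)\ge c_0\big(\|z\|_*^2+\||\Psi|^2-f^2\|_2^2\big),
\end{equation}
provided the quantity in parentheses is below a universal constant. We also use the bound $\|(1+|y|)^{-3}z\|_2\lesssim\|z\|_*$ from the same paper.

A direct computation gives, for $r>\eps$,
\begin{equation}\label{eexp}
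e(v)-e(U)=e_2+\rho F^2A\cdot j(w)+\tfrac12\dv(\rho\sigma\nabla\log F)+\tfrac12\rho\sigma\cR .
\end{equation}
Accordingly, we define the excess energy of the $i$-th core by
\[
\Sigma_i=\int_{B_i}\big(e(v)-e(U)\big)-\frac12\int_{\partial B_i}\rho\sigma\,\partial_r\log F .
\]

\begin{prop}\label{propC}
Suppose that $D(v,a)\le\eps^c$. Then $|E(v)-H(a)|\preceq D(v,a)^2$. Moreover, there are $\xi$, with $|\xi-a|\preceq\eps D(v,a)$, and $R\in[\sqrt L,L]$, for which $\Sigma:=E(v)-H(\xi)$ satisfies
\begin{equation}\label{coer}
\begin{gathered}
D(v,\xi)^2\preceq\Sigma^++\mu^2,\qquad Q+\sum|\Sigma_i|\le C_0\Sigma^++L^C\mu^2,\\
\int_\cO e_2\le(1+C_0\delta)\Sigma^++L^C\mu^2 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: freezing the coefficients.} Let $\xi$ be any configuration with $D(v,\xi)$ bounded by a positive power of $\eps$. By \eqref{eexp}, \eqref{Rest} and Lemma \ref{lemI},
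\begin{equation}\label{dec}
\Big|\Sigma-\sum\Sigma_i-\int_\cO e_2\Big|\le C_0\delta Q+L^C\mu D .
\end{equation}
Near $\xi_i$ we use the variable $y=(x-\xi_i)/\eps_i$, and we take $\Phi$ of degree $d_i$. Write $U=\Upsilon\Phi$ and $v=\Upsilon\Psi_i$, so that $\Psi_i=\Phi w$. For $|y|\le2R$,
\[
\big||\Upsilon|-1\big|+|\rho-\rho(\xi_i)|\preceq\mu,\qquad|\nabla_y\Upsilon|\lesssim\mu+\eps|\log r| .
\]
On this disc, $\Psi_i-\Phi$ is $\preceq D$ in $H^1\cap L^\infty$. The density $\eps_i^2e(\Upsilon\Psi)-\rho(\xi_i)e_{GL}(\Psi)$ is a polynomial in $(\Psi,\nabla\Psi)$, of degree two in $\nabla\Psi$. Its coefficients are $\preceq\mu$, uniformly for the terms quadratic in $\nabla\Psi$ and in $L^2$ for the others. Therefore $\Sigma_i=\rho(\xi_i)\Sigma_i'+O(L^C\mu D)$, where
\[
\Sigma_i'=\int_{|y|<R}\big(e_{GL}(\Psi_i)-e_{GL}(\Phi)\big)-\frac12\int_{|y|=R}(|\Psi_i|^2-f^2)\frac{f'}f .
\]
By the equation for $\Phi$, the terms of $\Sigma_i'$ which are linear in $\Psi_i-\Phi$ cancel. So $|\Sigma_i'|\preceq D^2$. Taking $\xi=a$ proves the first claim.

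{\bf Step 2: choice of $\xi$.} Let $\xi_i=a_i+\eps_is_i$ with $|s_i|$ small, and let $\vartheta_i\in\R$. For $|y|\le2$,
\[
e^{-i\vartheta_i}\Psi_i=e^{-i\vartheta_i}\Phi(\cdot+s_i)+O(L^CD(v,a)),
\]
and the left-hand side is continuous in $(s,\vartheta)$. The Gram matrix of $\partial_1\Phi,\partial_2\Phi,i\Phi$ in $L^2(\chi\,dy)$ is invertible. By Brouwer's theorem, there are $s_i,\vartheta_i=O(L^CD(v,a))$ such that \eqref{orth} holds for each $e^{-i\vartheta_i}\Psi_i-\Phi$. By \eqref{shift}, Step 1 applies to this $\xi$.

{\bf Step 3: coercivity.} Among the dyadic values in $[\sqrt L,L]$, choose $R$ so that the annuli $R<|y|<2R$ carry at most $CQ/\log L$ of the integral $Q$. Let $\bar\phi$ be the mean of $\phi$ on the $i$-th annulus. With $\chi_R=\chi(\cdot/R)$, extend $w$ to $|y|>R$ by
\[
\tilde w=\big(1+\chi_R(|w|-1)\big)\exp i\big(\bar\phi+\chi_R(\phi-\bar\phi)\big),
\]
and let $\tilde\Psi_i=e^{-i\vartheta_i}\Phi\tilde w$. We apply \eqref{eexp}, with $\rho\equiv1$ and $U=\Phi$, in $|y|>R$. There $\cR=0$, and $f^2\nabla\arg y$ is orthogonal to gradients. Poincar\'e's inequality on the annulus then gives
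\[
\mathcal E(\tilde\Psi_i)=\Sigma_i'+O(Q/\log L).
\]
Since $\|\tilde\Psi_i-\Phi\|_*\preceq D$, we may use \eqref{GPS}. Its right-hand side controls $\int_{B_i}e_2$. It also controls $Q_i'$, the squared $H^1$ norm of $e^{-i\vartheta_i}\Psi_i-\Phi$ on a fixed disc containing $\{|x-\xi_i|\le2\eps\}$. Hence
\[
\Sigma_i\ge c_0\Big(\int_{B_i}e_2+Q_i'\Big)-\frac{CQ}{\log L}-L^C\mu D .
\]
Combining this with \eqref{dec}, for small $\delta$, we obtain
\[
Q+\sum(Q_i'+|\Sigma_i|)\le C_0\Sigma^++L^C\mu D,\qquad\int_\cO e_2\le(1+C_0\delta)\Sigma^++L^C\mu D .
\]

Finally, extend $w$ across the discs $\{r<\eps\}$ with comparable Dirichlet energy, and let $\bar w$ be its mean on $K_0$. By \eqref{hardy}, $\int_{K_0}|w-\bar w|^2(r+\eps)^{-2}\preceq Q$. Comparing on $\{\eps<r<2\eps\}$ gives $|\bar w-e^{i\vartheta_i}|^2\preceq Q+Q_i'$. As $|\nabla U|\lesssim1/(r+\eps)$, we conclude that $D^2\preceq Q+\sum Q_i'+\mu^2$. Young's inequality now yields \eqref{coer}.
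\end{proof}

\section{Across the core expansion of the stress}\label{sec4}

For a compactly supported field $X$, put $\zeta=\dv X$ and
\[
\cT(X,v)=\int\rho\,S^\circ(X):\nabla v\otimes\nabla v+\zeta\,e(v).
\]
If $\dv(\rho X)=0$, an integration by parts shows that $\cT(X,v)=E'(v)[X\cdot\nabla v]$. For any $X$ independent of time, solutions of \eqref{eqv} satisfy
\begin{equation}\label{mom}
-\frac d{d\tau}\int\rho X\cdot j=\cT(X,v)+\int\dv(\rho X)\Big(\frac{\rho n}{2\eps^2}-\frac14\Delta_\rho n\Big).
\end{equation}
This follows from $\partial_\tau j=2(i\dot v,\nabla v)+\nabla(iv,\dot v)$.

\begin{prop}\label{propT}
Let $v,\xi,R$ be as in Proposition \ref{propC}. With $X=X[\beta;\xi]$ and $q=q[\beta;\xi]$,
\begin{equation}\label{Texp}
\begin{split}
\cT(X,v)={}&-dH(\xi)\beta+\int\rho\nabla q\cdot j+\int_\cO\rho F^2S^\circ(X):\nabla w\otimes\nabla w\\
&+O\Big(|\beta|\Big(Q+\sum|\Sigma_i|\Big)\Big)+O(L^C\|\beta\|\mu D).
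\end{split}
\end{equation}
\end{prop}

\begin{proof}
We call a term \emph{negligible} if it is $\preceq\|\beta\|\mu D$.

{\bf 1}. Let $g=(\partial_\beta+X\cdot\nabla)\log F$, so that $(\partial_\beta+X\cdot\nabla)U=(g+iq)U$. Then
\[
\cT(X,U)+dH\beta=E'(U)[(g+iq)U]=\int\rho F^2A\cdot\nabla q+\int\rho F^2\cR g .
\]
The last integral is $\preceq\|\beta\|\mu^2$, by \eqref{Rest} and Lemma \ref{lemq}.

{\bf 2}. Let $\zeta_i=\zeta(\xi_i)$. Since $\zeta=-X\cdot\nabla\log\rho$, we have $|\zeta|\lesssim|\beta|$. By Lemma \ref{lemX},
\begin{equation}\label{vanish}
|S^\circ(X)|+|\zeta-\zeta_i|\lesssim\|\beta\||x-\xi_i|/\ell .
\end{equation}
So $B_i$ contributes $\zeta_i\int_{B_i}(e(v)-e(U))$ to $\cT(X,v)-\cT(X,U)$, up to a negligible term. In $\cO$ we use \eqref{eexp} and
\begin{multline*}
S^\circ:(\nabla v\otimes\nabla v-\nabla U\otimes\nabla U)=S^\circ:\Big[F^2\nabla w\otimes\nabla w+2F^2A\otimes j(w)\\
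+\sigma(A\otimes A+\nabla\log F\otimes\nabla\log F)+F\nabla F\otimes\nabla|w|^2\Big].
\end{multline*}
The second line is negligible, by \eqref{vanish} and the bound $|\nabla F|\lesssim\eps^2/r^3$. So is $\zeta\rho\sigma\cR$. After an integration by parts, the divergence in \eqref{eexp} gives the boundary term of $\zeta_i\Sigma_i$ and negligible terms. Also $\int_\cO\zeta e_2=O(|\beta|Q)$. Thus, up to the errors allowed in \eqref{Texp},
\[
\cT(X,v)-\cT(X,U)=\int_\cO\rho F^2S^\circ(X):\nabla w\otimes\nabla w+2\int_\cO\rho F^2\,S(X)A\cdot j(w).
\]

{\bf 3}. Write $2S(X)A=\sum\zeta_iA_i+Z'$. By \eqref{vanish}, $|Z'|\lesssim\|\beta\|/\ell$. The terms $\zeta_iA_i$ are handled by Lemma \ref{lemI}(e). We have $F^2j(w)=j-F^2A-\sigma A$, and $\int_{B_i}|j-F^2A|\preceq\eps D$. Hence $Z'$ contributes $\int_{\R^2}\rho Z'\cdot(j-F^2A)$, up to a negligible term.

Away from the vortices $A$ is curl free, so that
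\[
Z:=\nabla q-Z'=\partial_\beta A+(X\cdot\nabla A-A\cdot\nabla X)+\sum\zeta_iA_i .
\]
The fields $\rho X$ and $\rho A$ are divergence free. Hence so is $\rho$ times their Lie bracket, and $\dv(\rho Z)=0$ away from the vortices. Since $|Z|\lesssim\|\beta\||\log r|/\ell$, this holds in all of $\R^2$. Outside $K_0$, the stream function of $\rho Z$ is $\sum d_i(\beta_i\cdot\nabla_y+\zeta_i)G(\cdot,\xi_i)$. Lemma \ref{lemI}(c), with $M_2\lesssim|\beta|$, therefore allows us to replace $Z'$ by $\nabla q$. Adding the result of Step 1 gives \eqref{Texp}.
\end{proof}

\section{Control of the excess energy and proof of Theorem \ref{thm3}}\label{sec5}

Let $v$ be the solution in Theorem \ref{thm3}. Define the antisymmetric form
\[
\omega_a(\beta,\beta')=2\pi\sum_id_i\rho(a_i)\,\beta_i\cdot\beta_i'^\perp,\qquad\text{so that}\quad\omega_a(\beta,W)=-dH\beta .
\]
The points $\xi$ of Proposition \ref{propC} may oscillate quickly, so we use them only at fixed times. The positions that we differentiate are defined by
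\begin{equation}\label{mod}
\int\rho X[\beta;a]\cdot(j(v)-A_a)=0\qquad\text{for all }\beta .
\end{equation}

If $\rho X=\nabla^\perp\varphi$, then $\int\rho X\cdot A_a=-2\pi\sum d_i\varphi(a_i)$. Hence the derivative of the left-hand side of \eqref{mod} with respect to $a$, in the direction $\beta'$, is
\begin{equation}\label{dmod}
\omega_a(\beta,\beta')+\int\rho\,\partial_{\beta'}X\cdot(j-A_a).
\end{equation}
Suppose that $D(v,a')\le\eps^c$. By Lemma \ref{lemI}(d), the left-hand side of \eqref{mod} at $a'$ is $\preceq|\beta|\eps D(v,a')$, and the integral in \eqref{dmod} is $\preceq\mu|\beta||\beta'|$ for $|a-a'|\le\eps$. So \eqref{mod} has a unique solution $a$ in this ball, it depends on $v$ in a $C^1$ way, and
\begin{equation}\label{near}
|a-a'|\preceq\eps D(v,a').
\end{equation}

Consider a time interval on which $a(\tau)$ is a $C^1$ solution of \eqref{mod} with $D(v,a)\le\eps^c$. At each time let $\xi$ be given by Proposition \ref{propC}, and let $D=D(v,\xi)$. By \eqref{near} and \eqref{shift},
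\[
|a-\xi|\preceq\eps D,\qquad D(v,a)\preceq D,\qquad|H(a)-H(\xi)|\preceq\mu D .
\]
Thus \eqref{coer} remains true with $\Sigma:=E(v)-H(a)$, which is the meaning of $\Sigma$ from now on.

\begin{prop}\label{propS}
We have $\|\dot a-W(a)\|\preceq D/\ell$. Moreover, there is a locally Lipschitz function $\tilde\Sigma$ of $\tau$, with $|\tilde\Sigma-\Sigma|\preceq\mu D$, such that
\begin{equation}\label{gron}
\frac{d\tilde\Sigma}{d\tau}\le\Big(2\sum\Lambda_{ij}^-+C_0\delta\frac L\ell+CL\Big)\tilde\Sigma^++L^C\frac{\mu^2}\ell .
\end{equation}
Here the sum is over close pairs, and $\Lambda_{ij}$ is computed for $\beta=W(a)$.
\end{prop}

\begin{proof}
{\bf Step 1: the speed of the vortices.} Differentiating \eqref{mod} and using \eqref{mom}, \eqref{dmod} and Lemma \ref{lemI}(d), we get
\[
\omega_a(\beta,\dot a)=\cT(X[\beta;a],v)+O(L^C\|\beta\||\dot a|\eps D).
\]
Since $|\cT|\preceq\|\beta\|$, this first gives $|\dot a|\preceq1/\ell$. The error term is then $\preceq\|\beta\|\mu D$.

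In \eqref{Texp} we may replace $\xi$ by $a$ in $X$, $dH$ and $q$, with an error of the same size. For $X$ and $dH$ this follows from Lemma \ref{lemX} and \eqref{dH}. For $q$ it follows from Lemma \ref{lemI}(b) and
\[
\|q[\beta;a]-q[\beta;\xi]\|_{H^1(K_0)}\preceq\|\beta\|(|a-\xi|+\eps^2)/\ell .
\]
The latter is obtained from Lemma \ref{lemq}, by splitting at $r=2|a-\xi|+\eps^2$. Hence
\begin{equation}\label{law}
\begin{split}
\omega_a(\beta,\dot a-W)={}&\int\rho\nabla q\cdot j+\int_\cO\rho F^2S^\circ(X):\nabla w\otimes\nabla w\\
&+O(|\beta|\Sigma^+)+O(L^C\|\beta\|\mu D).
\end{split}
\end{equation}
The right-hand side is $\preceq\|\beta\|D$. Let $\beta'=\dot a-W$. Testing with a $\beta$ that moves a single point gives $|\beta'_i|\preceq D/\ell_i$. Testing with a common translation of a close pair gives $|\rho(a_i)\beta_i'-\rho(a_j)\beta_j'|\preceq D$, hence $|\beta_i'-\beta_j'|\preceq D$. This proves the first claim. In particular $\|\dot a\|\preceq1/\ell$, and $|\dot W|\preceq\ell^{-2}$ by \eqref{W3}.

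{\bf Step 2: removing the linear term.} From now on $\beta=W(a)$ in $X$ and $q$. We have
\[
\dot\Sigma=-dH\dot a=-\omega_a(W,\dot a-W),\qquad\frac d{d\tau}\int\rho nq=-\int\rho\nabla q\cdot j+\int\rho n\dot q .
\]
By Lemma \ref{lemq}, $|\dot q|\preceq\ell^{-2}|\log r|/(r+\ell)$. Lemma \ref{lemI}(a), applied around $a$, gives $|\int\rho nq|\preceq\mu D$ and $|\int\rho n\dot q|\preceq\mu D/\ell$. By \eqref{law},
\begin{equation}\label{step2}
\begin{split}
\frac d{d\tau}\Big(\Sigma-\int\rho nq\Big)={}&-\int_\cO\rho F^2S^\circ(X):\nabla w\otimes\nabla w\\
&+O\big((L+\ell^{-1})\Sigma^+\big)+O(L^C\mu D/\ell).
\end{split}
\end{equation}

{\bf Step 3: the virial correction.} Let
\[
Y=2\sum\Lambda_{ij}^+\,\chi_{ij}\,\big((x-c)\cdot\nu^\perp\big)\nu^\perp .
\]
On the support of $Y$ we have $r\gtrsim\ell$, $|Y|\lesssim L$, $|\nabla^kY|\preceq r^{-k}$ and $|\partial_\tau Y|\preceq\ell^{-2}$. Moreover,
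\begin{equation}\label{Y}
\Big|S^\circ(Y)+\sum\Lambda_{ij}^+\chi_{ij}M_{ij}\Big|\le C_0\delta\frac L\ell,\qquad\dv Y\ge-C_0\delta\frac L\ell .
\end{equation}
On this support $\|n\|_\infty\preceq D$ and $\|n\|_2\preceq\eps D$. So we can write locally $v=|v|e^{i\theta}$. The field $\mathbf u=\nabla\theta-A_a$ differs from $\nabla\phi$ by $O(L^C\mu D)$ in $L^2$. Define
\[
\Pi=\int\rho n\,Y\cdot\mathbf u=\int\rho Y\cdot j-\int\rho Y\cdot\nabla\theta-\int\rho n\,Y\cdot A_a .
\]
Then $|\Pi|\preceq\eps D^2$. The time dependence of $Y$ and $A_a$ contributes $O(L^C\mu D/\ell)$ to $\dot\Pi$. For the rest we use \eqref{mom}, \eqref{eqv} and
\[
\dot\theta=\frac12|\nabla\theta|^2+\frac{\rho n}{2\eps^2}-\frac14\Delta_\rho\log(1+n)-\frac{|\nabla|v||^2}{2|v|^2}.
\]
The terms $\rho n/2\eps^2$ cancel, and up to the above error
\begin{align*}
-\dot\Pi={}&\cT(Y,v)+\int\dv(\rho Y)\Big(\frac{|\nabla|v||^2}{2|v|^2}-\frac{|\nabla\theta|^2}2+\frac14\Delta_\rho\big(\log(1+n)-n\big)\Big)\\
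&-\int\rho\nabla(Y\cdot A_a)\cdot j .
\end{align*}
After two integrations by parts, the term with $\Delta_\rho$ is $\preceq\eps^2D^2/\ell^3$. Elsewhere we may replace the factors $|v|^2$ by $1$, at a cost $\preceq(\mu D+D^3)/\ell$.

For a curl free field $Z$,
\[
\int\rho\nabla Y:Z\otimes Z-\tfrac12\dv(\rho Y)|Z|^2=-\int\dv(\rho Z)\,Y\cdot Z .
\]
We apply this to $Z=A_a+\mathbf u$. The term of order zero in $\mathbf u$ vanishes. The linear term is $\int\rho\,\mathbf u\cdot\nabla(Y\cdot A_a)$, and it cancels the last integral in $-\dot\Pi$. The quadratic terms which contain $Y\cdot\nabla\rho$ are $O(L(Q+D^3+\mu^2))$. We are left with
\begin{align*}
-\dot\Pi={}&\int_\cO\rho F^2S^\circ(Y):\nabla w\otimes\nabla w+\int\dv Y\Big(\rho|\nabla|v||^2+\frac{\rho^2n^2}{4\eps^2}\Big)\\
&+O(LQ)+O\big(L^C(\mu D+D^3)/\ell\big).
\end{align*}
By \eqref{Y}, the second integral is at least $-C_0\delta L\ell^{-1}(Q+C\mu^2)$.

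{\bf Step 4.} Let $\tilde\Sigma=\Sigma-\int\rho nq+\Pi$. By \eqref{strain} and \eqref{Y}, the operator norm of $S^\circ(X+Y)$ is at most $\sum\Lambda_{ij}^-+C_0\delta L/\ell+CL$. By \eqref{coer},
\[
\int_\cO\rho F^2|\nabla w|^2\le2(1+C_0\delta)\Sigma^++L^C\mu^2 .
\]
Also $L^C(\mu D+D^3)\le L^{-1}\Sigma^++L^{C'}\mu^2$, which in particular lets us replace $\Sigma^+$ by $\tilde\Sigma^+$. Adding \eqref{step2} and Step 3 gives \eqref{gron}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $0<\kappa<(\gamma-\alpha)/4$. By \eqref{hardy}, $D(v^0,\bar a(0))\preceq\eps^\gamma$. So \eqref{mod} defines $a(\tau)$ for small $\tau$, with $|a(0)-\bar a(0)|\le\eps$. By Proposition \ref{propC}, $|\tilde\Sigma(0)|\preceq\eps^{2\gamma}$. Set
\[
\cN=\sqrt L\,|a-\bar a|+\|a-\bar a\|,
\]
where the second norm is taken at $\bar a$. Consider the maximal interval on which $D(v,a)\le\eps^\kappa$ and $\cN\le\eps^\kappa$. There, the mutual distances for $a$ and for $\bar a$ are comparable, and
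\[
\mu\lesssim\eps e^{\cV}\le\eps^{1-\alpha}.
\]

By \eqref{W3}, $\sum\Lambda_{ij}^-\le\dot\cV+L^C\cN/\ell$. Gronwall's lemma applied to \eqref{gron} gives
\[
\tilde\Sigma^+(\tau)\preceq e^{C_0\delta ML}e^{2\cV(\tau)}\Big(\eps^{2\gamma}+\int_0^\tau e^{-2\cV}\frac{\mu^2}\ell\Big)\preceq e^{C_0\delta ML}\eps^{2\gamma}e^{2\cV(\tau)} .
\]
We now fix $\delta$ so that $C_0\delta M\le\kappa$. Then $D(v,a)\le\eps^{\gamma-\kappa}e^{\cV}$, by \eqref{coer}.

Next we differentiate $\cN$. The denominators in $\|\cdot\|$ contribute at most $\dot\cV\cN$. For a close pair, \eqref{W3} bounds the derivative of the quotient, with its denominator frozen, by $C(\|a-\bar a\|+L|a-\bar a|)/\ell+L^CD/\ell$. The other terms are estimated by the first half of \eqref{W3}. Altogether,
\[
\dot\cN\le\big(\dot\cV+C\sqrt L\,\dot\cL\big)\cN+L^CD/\ell .
\]
Since $e^{C\sqrt LM}=\eps^{-o(1)}$, we get $\cN\le\eps^{\gamma-2\kappa}e^\cV$.

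Thus both $D(v,a)$ and $\cN$ are at most $\eps^{\gamma-\alpha-2\kappa}\le\eps^{2\kappa}$. By continuity, the interval is all of $[0,\tau_\eps]$. Finally, \eqref{jdec} and \eqref{Aexp} give $\|j-A_{\bar a}\|_{L^1(K)}\preceq D+\cN$. As $\kappa$ is arbitrary, the theorem follows.
\end{proof}

\section{Some properties of the ground state and of the flow}\label{sec6}

\begin{proof}[Proof of Lemma \ref{lemG}]
{\bf 1}. By the study of the ground state in \cite{JS}, $\lambda_\eps\to\lambda_0$ and $\rho\to\rhotf$ locally uniformly in $\Otf$. Starting from $\sqrt{\lambda_\eps-V}$, solve the equation for $\eta$ formally in powers of $\eps^2$. This gives smooth approximations $\eta_k$ with
\[
(-\eps^2\Delta+g_k)(\eta-\eta_k)=O(\eps^{2k+2}),
\]
where $g_k$ is locally bounded below by a positive constant. The maximum principle gives $\eta-\eta_k=O(\eps^{2k+2})$ locally. Elliptic estimates at scale $\eps$ then give the convergence of all derivatives. For the tail bound in (a), multiply the equation by $\chi^2\eta$, where $\chi$ is supported in $\{V>\lambda_0+1\}$ and equals one for large $|x|$.

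{\bf 2}. The ground state is log-concave when $V$ is convex \cite[Proposition 2.2]{LSY}. The statement there is in $\R^3$, but the proof does not use the dimension. The radial derivative of $\log\rhotf$ tends to $-\infty$ at $\partial\Otf$. So for a suitable superlevel set $K_\delta$ of $\rhotf$, we have $\partial_r\log\rho\le-1/\delta$ on $\partial K_\delta$, and by concavity outside $K_\delta$ as well. Hence
\begin{equation}\label{ray}
\int_{|x|}^\infty\rho\big(s\,x/|x|\big)\,ds\le\delta\rho(x)\qquad\text{for }x\notin K_\delta .
\end{equation}

{\bf 3}. Cauchy-Schwarz along rays gives $\|\psi\|_{L^2(K)}\lesssim\|\rho^{-1/2}\nabla\psi\|_2$ for $\psi\in C_c^\infty(\R^2)$. We can therefore invert $\dv(\rho^{-1}\nabla\,\cdot)$ in the completion for this norm, uniformly for sources supported in $K$. The substitution $\psi=\eta\tilde\psi$ reduces the operator to $\Delta-\eta\Delta(1/\eta)$. Hadamard's parametrix then has the form $G_1\log|x-y|$, with $G_1$ as in (b), and leaves a remainder as smooth as we wish in $(x,y)$. We cut the parametrix off and solve for the remainder. Interior estimates give (b), and $G$ is symmetric because the operator is.

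{\bf 4}. Suppose that $g\ge0$, $\Delta_\rho g\ge0$ and $g\in L^2(\rho\,dx)$ outside $K_0$. Testing with $\chi(\cdot/s)^2(g-\max_{\partial K_0}g)^+$ and letting $s\to\infty$ shows that $g\le\max_{\partial K_0}g$. Outside $K_0$ we have $\Delta_\rho A=-(D^2\log\rho)A$, so $\Delta_\rho|A|\ge0$ by log-concavity. Hence $A$ is bounded there, and so are its derivatives in $y$, for the same reason. The derivatives of $\Theta$ in $y$ are $\Delta_\rho$-harmonic and grow at most linearly, so they are bounded too. Since $|\nabla_xG|=\rho|A|$, the rest of (c) follows from \eqref{ray}.

{\bf 5}. For (d) we use the original time, and the modified energy of \cite{PTV}. Conservation of mass and energy bounds $\|u\|_{H^1}+\|xu\|_2$ by $\eps^{-C}$. After the scaling $(x,t)\mapsto(\sqrt\eps x,\eps t)$, the derivatives of order two and more of the potential are bounded uniformly in $\eps$. For such potentials the Strichartz estimates hold on a fixed short time interval \cite{Fu,Ca}. The usual local theory, on intervals of length $\eps^C$, then bounds $\nabla u$ in $L^3(0,1;L^6)$ by $\eps^{-C}$.

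With $\varrho=|u|^2$, a computation justified by regularizing the data gives
\[
\frac d{dt}\int\Big(|u_t|^2-\frac{|\nabla\varrho|^2}{2\eps^2}-\frac{V\varrho^2+\frac23\varrho^3}{\eps^4}\Big)=\frac2{\eps^2}\int\varrho_t|\nabla u|^2\le\eps^{-C}\|u_t\|_2\|\nabla u\|_6^2 .
\]
By the equation, $\|u\|_{H^2}\lesssim\|u_t\|_2+\eps^{-C}$. Also $\|u\|_\infty^2\lesssim\|u\|_2\|u\|_{H^2}$. So the correction terms on the left are at most $\eps^{-C}(1+\|u_t\|_2)$. Thus $\sup\|u_t\|_2^2\le\eps^{-C}(1+\sup\|u_t\|_2)$, and (d) follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

We have $j(u)=\rho j(v)$ and ${\rm curl}\,A_a=2\pi\sum d_i\delta_{a_i}$. By Theorem \ref{thm3}, it remains only to study the solutions $a$ of \eqref{red}. In the time $t$, \eqref{W1} reads
\begin{equation}\label{slow}
\frac{da_i}{dt}=d_i\nabla^\perp\log\rho(a_i)+O\Big(\frac1{L\ell_i}\Big).
\end{equation}
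Hence $a_i$ follows \eqref{limit} on any interval on which $\int dt/\ell_i=o(L)$. For a close pair we use the notation $c,p$ of Lemma \ref{lemH}, and we put $\g=-\nabla\log\rho$.

\begin{prop}\label{propP}
Let $b_i,b_j$ collide at $(t_*,x_-)$, let $\Gamma$ be the level curve of $x_-$, and let $\rho_*=\rhotf(x_-)$. Let $\theta>0$ be small. Consider admissible solutions of \eqref{red} on $[t_*-\theta,t_*+\theta]$, such that $a_i,a_j$ converge to $b_i,b_j$ at time $t_*-\theta$. Along a subsequence, there are $\alpha'\in[0,1-\rho_*/\lambda_0]$ and a Lipschitz path $\mathsf c$, possibly constant, from $x_-$ to a point $x_+\in\Gamma$, with the following properties.
\begin{itemize}
\item[(a)] In the limit, $a_i,a_j$ follow $b_i,b_j$ until $t_*$. They then traverse $\mathsf c$ together in a time $o(1)$, and afterwards follow \eqref{limit} from $x_+$.
\item[(b)] We have $\min|p|=\eps^{\alpha'+o(1)}$ and $\rho_*\le\rhotf(\mathsf c)\le\rho_*/(1-\alpha')$. The pair contributes $O(1)$ to $\cL$, and at most $(\alpha'+o(1))L$ to $\cV$.
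\item[(c)] If $\alpha'<1-\rho_*/\lambda_0$, then $\mathsf c$ lies on the gradient line through $x_-$, and $x_+=x_-$.
\end{itemize}
If the solutions are stopped earlier, the same holds for the part already traversed.
\end{prop}

\begin{proof}
We work under the assumption $\mu\le\eps^{c_0}$, with $c_0$ small. By (b), it is never violated.

{\bf 1. Approach.} For $|p|\ge L^{-3}$, \eqref{W2} gives
\begin{equation}\label{pslow}
\frac{dp}{dt}=2\g(c)+O(|p|)+o(1).
\end{equation}
While both points stay in a small fixed disc around a point $x\in\Gamma$, it follows that $|dp/dt-2\g(x)|\le|\g(x)|/5$. Then $p\cdot\g(x)$ increases at a rate bounded below, so that $\int dt/|p|\lesssim\log L$. By \eqref{slow} the points follow \eqref{limit}, and for small $\theta$ they do stay in the disc around $x_-$. The contribution to $\cV$ is $O(\log L)$.

If $|p|$ never reaches $L^{-3}$, we are done, with $\alpha'=0$. Otherwise it first does so at a time $t_1\to t_*$, and $c(t_1)\to x_-$.

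{\bf 2. Excursion.} We follow the pair from $t_1$ until the first time $t_2$ at which $|p|=L^{-2}$. Use the parameter $s$ with $ds=d\tau/|p|$, and let $\e=p/|p|$, $\mathsf L=\log(|p|/\eps)$ and $y=\g(c)\cdot\e$. Note that $c_0L\le\mathsf L\le L$. By \eqref{W2},
\begin{equation}\label{rays}
c'=\e+O(1/L),\qquad\mathsf L'=\mathsf L\,y+O(1),\qquad\e'=\big(\mathsf L\,\g\cdot\e^\perp+O(1)\big)\e^\perp .
\end{equation}
On $\Omega_0$ the matrix $\nabla\g=-D^2\log\rho$ is uniformly positive definite. Therefore
\begin{equation}\label{mono}
y'\ge c_0+\tfrac12\mathsf L\,(\g\cdot\e^\perp)^2,\qquad(\rho(c)\mathsf L)'=O(1).
\end{equation}
Since $y$ is bounded, the range of $s$ is bounded. Hence $t_2-t_1\lesssim1/L$, and
\[
\rho(c)\log(|p|/\eps)=(\rho_*+o(1))L .
\]
Along a subsequence, $c$ converges uniformly to a path $\mathsf c$ which ends on $\Gamma$. The last identity gives the bounds on $\alpha'$ and on $\rhotf(\mathsf c)$.

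As $y$ is increasing, \eqref{rays} shows that $\log|p|$ first decreases and then increases, up to an error of bounded variation. This gives the bound on $\cV$. It also shows that $y(t_2)>0$, since $\log|p|$ has gained $\log L$.

By \eqref{mono}, $\int(\g\cdot\e^\perp)^2ds\lesssim1/L$. So $\mathsf c'$ is parallel to $\nabla\rhotf(\mathsf c)$ wherever the latter is nonzero. In case (c), the path avoids the origin, and thus stays on one gradient line. That line meets $\Gamma$ only at $x_-$.

{\bf 3. Separation.} At time $t_2$ we have $p\cdot\g(c)>0$. By \eqref{pslow}, near $x_+$,
\[
|p(t)|\ge\tfrac12\max\big(L^{-2},\,|\g(x_+)|(t-t_2)\big).
\]
So $|p|$ does not return to $L^{-3}$, and the argument of Step 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
To each collision, at a point $x$, attach the arc of the ascending gradient line from $x$ to the level $\rhotf(x)/(1-\alpha)$. Since $\alpha<\alpha_*$, this arc avoids the origin and the other vortices at that time. Arcs attached to simultaneous collisions are disjoint, for otherwise one would contain the initial point of the other. We can therefore choose $r_0$ so small that the configurations $b(t)$ are admissible with a margin, and remain so when the colliding pairs are moved along their arcs. Increasing $T$ slightly, we may assume that it is not a collision time.

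Let $\mathcal B_\eps$ be the set of admissible initial points with $\ell\ge r_0$ whose trajectory under \eqref{red} reaches $\ell=\eps^\alpha$ before time $T$, while still admissible. The flow preserves the measure $\prod\rho(a_i)\,da_i$. The hypersurface $\{|a_i-a_j|=\eps^\alpha\}$ has area $O(\eps^\alpha)$. By \eqref{W2}, the normal velocity on it is $O(1)$ in the time $t$. Hence $|\mathcal B_\eps|\lesssim\eps^\alpha$.

Let $a^\eps\notin\mathcal B_\eps$ converge to $b^0$. We argue along subsequences, by induction on the collision times, up to the first loss of admissibility. Between collisions we use \eqref{slow}. At a collision, Proposition \ref{propP} applies with $\alpha'\le\alpha$. So the pair stays near its arc and restarts from the collision point. In particular admissibility is never lost. Moreover $\cL\lesssim1$ and $\cV\le(N\alpha+o(1))L$. As $N\alpha<\gamma$, Theorem \ref{thm3} applies and gives \eqref{conv}.
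\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By Proposition \ref{propP}(b), the pair stays within $o(1)$ of the region enclosed by $\Gamma$. So the solution of \eqref{red} remains admissible. Whatever $x_+$ is, the next collision occurs half a period of $\Gamma$ after $t_*$, hence after $T$. We have $\cL\lesssim1$ and $\cV\le(\alpha_*+o(1))L$, and Theorem \ref{thm3} applies.

(ii) Let $b^{x_+}$ be the limit trajectory restarted at $x_+$. When $x_+$ runs once around $\Gamma$, both $b_1^{x_+}(T)$ and $b_2^{x_+}(T)$ run once around this strictly convex curve, in the same sense and without meeting. So the direction of $b_1^{x_+}(T)-b_2^{x_+}(T)$ turns strictly monotonically, by a total angle $2\pi$. It therefore determines $x_+$.

For $s\in[-1,1]$, start \eqref{red} from $b^0$ with $b_1^0$ replaced by $b_1^0+sh\nabla\rhotf(b_1^0)$. First fix a small $h>0$ and take $s=\pm1$. The solutions of \eqref{limit} then have no collision, and those of \eqref{red} converge to them uniformly. For the two signs of $s$, the first vortex passes the second on opposite sides. The two variations of $\arg(a_1-a_2)$ over $[0,T]$ therefore differ by $\pm2\pi$, up to an error which tends to zero as $\eps\to0$ and then $h\to0$. By a diagonal argument, the error is $o(1)$ for some $h=h(\eps)\to0$.

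With this choice, the proof of (i) shows that for small $\eps$ the solutions exist on $[0,T]$, with $a_1\ne a_2$, for all $s\in[-1,1]$. The variation of the argument is thus continuous in $s$. So we can choose $s=s(\eps)$ such that the direction of $a_1(T)-a_2(T)$ converges to any prescribed direction. By (i) and the first paragraph, the pair then restarts at the prescribed point.

(iii) Here $\rho$ is radial and $H$ is invariant under rotations. Hence $\int_{|a_2|}^{|a_1|}s\rho(s)\,ds$ is conserved by \eqref{red}. Since $\big||a_1|^2-|a_2|^2\big|=2|c\cdot p^\perp|$, we have
\[
|c\cdot p^\perp|\asymp h_\eps\qquad\text{at all times.}
\]
If $h_\eps\ge\eps^\alpha$ with $\alpha<\alpha_*$, then $|p|\gtrsim\eps^\alpha$. Proposition \ref{propP}(c) gives $x_+=x_-$.

Suppose that $h_\eps\le\eps^\alpha$ with $\alpha>\alpha_*$. By Proposition \ref{propP}(b),
\[
|c\cdot\e^\perp|\le\eps^{\alpha-\alpha_*-o(1)} .
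\]
The vector $\g(c)$ is a positive multiple of $c$. By (a) and \eqref{pslow}, $c\cdot\e$ is negative at $t_*-\theta$ and positive at $t_*+\theta$. At a time when it vanishes, $|c|=|c\cdot\e^\perp|\to0$. So $\mathsf c$ passes through the origin.

Moreover $\mathsf L\,\g\cdot\e^\perp\to0$, so that $\e'=O(1)$ in \eqref{rays}. Thus $\mathsf c$ is a $C^1$ path of unit speed whose velocity is radial away from the origin. It is therefore the diameter of $\Gamma$ which starts at $x_-$, and $x_+=-x_-$.
\end{proof}

\end{document}
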